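\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{mathpazo}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\SSch}{\mathfrak S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\cmpl}[1]{\langle #1\rangle}

\title[A short proof of coefficient lifting]
{A short proof of coefficient lifting\\ for skew divided differences}
\author{Claude}
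\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E14; Secondary 14N15}
\keywords{Schubert polynomial, skew divided difference, Monk's rule,
triple Schubert coefficient}

\begin{document}

\begin{abstract}
Hwang recently showed that, for \(u,v,w\in S_n\), the coefficient of
\(\xx^\alpha\) in \(\partial_{w/v}\SSch_u(\xx;\yy)\) equals one
explicit triple Schubert coefficient of \(S_{n+\abs{\alpha}}\) at
\(\tb=0\).  We give a short proof of this theorem, with the same
indices.  By Monk's rule, modulo a suitable ideal, multiplying certain
Schubert polynomials by \(x_i\) just adds one to the \(i\)th entry of
the permutation.  One application of the Leibniz rule then gives the
theorem, and with it Kirillov's positivity conjecture.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

The Schubert polynomials \(\SSch_w(\xx)\) of Lascoux and
Sch\"utzenberger~\cite{LS1982} are a basis of
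\(\ZZ[\xx]=\ZZ[x_1,x_2,\dots]\) that models the cohomology of flag
varieties.  In the expansion
\[
\SSch_u(\xx)\SSch_v(\xx)=\sum_w c^w_{u,v}\SSch_w(\xx),
\]
the structure constant \(c^w_{u,v}\) counts the points in an
intersection of Schubert varieties, and hence lies in
\(\NN=\{0,1,2,\dots\}\).

Let \(s_i\) exchange \(x_i\) and \(x_{i+1}\), and let
\(\partial_if=(f-s_if)/(x_i-x_{i+1})\).  Composing the \(\partial_i\)
along any reduced word for \(w\) gives an operator \(\partial_w\).  Its
effect on a product is described by Macdonald's \emph{skew divided
differences} \(\partial_{w/z}\): for \(w\in S_n\),
\begin{equation}\label{eq:leibniz}
\partial_w(fg)=\sum_{z\in S_n}\bigl(\partial_{w/z}f\bigr)\bigl(\partial_zg\bigr).
\end{equation}
Kirillov predicted a positivity property of these operators.

\begin{conj}[{\cite[Conjecture~1]{Kirillov2007}}]\label{conj:kirillov}
If \(u,v,w\in S_n\), then \(\partial_{w/v}\SSch_u(\xx)\in\NN[\xx]\).
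\end{conj}

Gao and Xiong~\cite{GX2025} settled the conjecture by a geometric
argument.  Hwang~\cite{Hwang2026} then proved that every coefficient of
\(\partial_{w/v}\SSch_u(\xx)\) is itself a structure constant.  This
was known when \(\ell(w)=\ell(u)+\ell(v)\), by
Macdonald~\cite{Macdonald1991}, and for the coefficients of
\(\SSch_u(\xx)\), by Lenart, Robinson, and Sottile~\cite{LRS2006}.

Hwang's theorem is stated for double Schubert polynomials.  With two
more alphabets \(\yy\) and \(\tb\), the \emph{triple Schubert
coefficients}~\cite{Samuel2024,GX2025} are defined by
\begin{equation}\label{eq:triple}
\SSch_u(\xx;\yy)\SSch_v(\xx;\tb)=\sum_{w}c^{w}_{u,v}(\yy,\tb)\SSch_w(\xx;\tb).
\end{equation}
Given \(\alpha\in\NN^n\), put \(\abs{\alpha}=\sum_i\alpha_i\) and
\(\xx^\alpha=\prod_ix_i^{\alpha_i}\), and cut
\(\{1,\dots,n+\abs{\alpha}\}\) into consecutive blocks of sizes
\(\alpha_1+1,\dots,\alpha_n+1\).  The \emph{block lift}
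\((\widetilde u_\alpha,\widetilde v_\alpha,\widetilde w_\alpha)\) keeps
\(u\), and turns each entry \(i\) of \(v\) (respectively \(w\)) into
the first (respectively last) element of the \(i\)th block.  The unused
values are appended in increasing order (Definition~\ref{def:lift}).

\begin{thm}[{Hwang~\cite[Theorem~1.2]{Hwang2026}}]\label{thm:main}
For \(u,v,w\in S_n\) and \(d=\ell(u)+\ell(v)-\ell(w)\), we have
\begin{equation}\label{eq:main}
\partial_{w/v}\SSch_u(\xx;\yy)
=\sum_{\substack{\alpha\in\NN^n\\ \abs{\alpha}\le d}}
c^{\widetilde w_\alpha}_{\widetilde u_\alpha,\widetilde v_\alpha}(\yy,0)\,\xx^\alpha.
\end{equation}
\end{thm}

The theorem and the block lift are Hwang's, and our contribution is a
shorter proof.  The original proof, the only one we know of, computes
the operator \(\partial_{\widetilde w_\alpha/\widetilde v_\alpha}\) of
the large symmetric group by means of a factorization rule for skew
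divided differences.  We never form this operator.  Instead we discard
every Schubert polynomial whose permutation has, for some \(i\le n\),
its \(i\)th entry beyond the \(i\)th block.  This does two things at
once.  It leaves at most one term in the instances of Monk's rule that
we need, and it leaves one term in \eqref{eq:leibniz}.

Section~\ref{sec:conventions} fixes notation and lists the textbook
facts that we use.  The proof consists of Section~\ref{sec:extraction},
where Monk's rule is applied, and Section~\ref{sec:proof}, where the
Leibniz rule is applied.  The rest of Section~\ref{sec:main} contains
two consequences, a comparison with earlier work, and the end of a
running example.


\section{Conventions and standard facts}\label{sec:conventions}

Everything in this section is known, and our conventions agree
with~\cite{Hwang2026}.

\subsection{Permutations}

Let \([n]=\{1,\dots,n\}\) and \(S_\infty=\bigcup_nS_n\).  We compose
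permutations as functions and write them in one-line notation.  For
\(p<q\), the permutation \(\pi s_{p,q}\) is \(\pi\) with the entries in
positions \(p\) and \(q\) exchanged.  It is a \emph{cover} of \(\pi\)
if its length is \(\ell(\pi)+1\).  By \cite[Lemma~2.1.4]{BB2005}, this
happens exactly when
\begin{equation}\label{eq:cover}
\pi(p)<\pi(q),\text{ and no \(k\) with \(p<k<q\) has }\pi(p)<\pi(k)<\pi(q).
\end{equation}

For a sequence \(m=(m_1,\dots,m_n)\) of distinct positive integers,
\(\cmpl{m}\in S_\infty\) denotes the permutation that lists
\(m_1,\dots,m_n\) and then all other positive integers in increasing
order.  We refer to the entries after position \(n\) as its
\emph{tail}.

\begin{defn}[{\cite[Definition~4.4 and Lemma~4.5]{Hwang2026}}]\label{def:lift}
For \(\alpha\in\NN^n\) and \(i\in[n]\), let
\[
b_i=i+\alpha_1+\dots+\alpha_{i-1},\qquad
a_i=b_i+\alpha_i,\qquad
B_i=\{b_i,b_i+1,\dots,a_i\},
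\]
so that \(b_1\le a_1<b_2\le a_2<\dots<b_n\le a_n=n+\abs{\alpha}\).  Put
\(\sigma=\cmpl{b}\) and \(\tau=\cmpl{a}=\cmpl{b+\alpha}\).  For
\(u,v,w\in S_n\), the \emph{block lift} consists of the following
elements of \(S_{n+\abs{\alpha}}\):
\[
\widetilde u_\alpha=u,\qquad
\widetilde v_\alpha=\sigma v=\cmpl{b_{v(1)},\dots,b_{v(n)}},\qquad
\widetilde w_\alpha=\tau w=\cmpl{a_{w(1)},\dots,a_{w(n)}}.
\]
\end{defn}

\subsection{Schubert polynomials}

Let \(A=\ZZ[\yy]\).  The operators \(s_i\) and \(\partial_i\) act
\(A\)-linearly on \(A[\xx]\).  For \(u\in S_n\) and
\(w_0=n\cdots21\), the polynomial
\[
\SSch_u(\xx;\yy)=\partial_{u^{-1}w_0}\prod_{i+j\le n}(x_i-y_j)\in A[x_1,\dots,x_n]
\]
is homogeneous of degree \(\ell(u)\) and does not change when \(n\) is
increased~\cite[Chapter~VI]{Macdonald1991}.  We abbreviate
\(\SSch_\pi(\xx)=\SSch_\pi(\xx;0)\) to \(\SSch_\pi\).  The following
three facts are in~\cite[Chapter~IV]{Macdonald1991}.
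\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item\label{S:basis}
(Basis) The \(\SSch_\pi\) with \(\pi\in S_\infty\) are an \(A\)-basis
of \(A[\xx]\).
\item\label{S:action}
(Divided differences) \(\partial_z\SSch_\pi\) equals
\(\SSch_{\pi z^{-1}}\) if \(\ell(\pi z^{-1})=\ell(\pi)-\ell(z)\), and
equals \(0\) otherwise.
\item\label{S:monk}
(Monk's rule~\cite{Monk1959}, \cite[(4.15)]{Macdonald1991})
With both sums restricted to covers of \(\pi\),
\[
x_i\SSch_\pi=\sum_{q>i}\SSch_{\pi s_{i,q}}-\sum_{p<i}\SSch_{\pi s_{p,i}}.
\]
\end{enumerate}
We write \([\SSch_\pi]g\in A\) and \([\xx^\alpha]g\in A\) for the
coefficients of \(g\in A[\xx]\) in the Schubert basis and in the
monomial basis.

Suppose that \(\pi(1)<\dots<\pi(n)\) and \(z\in S_n\).  Counting
inversions gives \(\ell(\pi z)=\ell(\pi)+\ell(z)\).  By \ref{S:action},
\(\partial_z\) therefore sends \(\SSch_{\pi z}\) to \(\SSch_\pi\), and
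it sends every other basis element to zero or to a different basis
element.  Thus
\begin{equation}\label{eq:coset}
\partial_z\SSch_{\pi z}=\SSch_\pi
\qquad\text{and}\qquad
[\SSch_{\pi z}]g=[\SSch_\pi]\,\partial_zg\quad(g\in A[\xx]).
\end{equation}

\subsection{Skew divided differences}\label{sec:skew}

Fix a reduced word for \(w\in S_n\).  For each subword that is a
reduced word for \(z\), form the operator in which the letters \(s_i\)
of the subword are kept and each other letter \(s_i\) is replaced by
\(\partial_i\).  The sum of these operators is \(\partial_{w/z}\).
Iterating \(\partial_i(fg)=(\partial_if)g+(s_if)(\partial_ig)\) gives
\eqref{eq:leibniz}, since the \(\partial_i\) compose to zero along a
nonreduced word.  The sum does not depend on the chosen
word~\cite[Chapter~II]{Macdonald1991}.  (Macdonald and Kirillov
normalize it as \(z^{-1}\partial_{w/z}\), which makes no difference to
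Conjecture~\ref{conj:kirillov}.)  Apart from \eqref{eq:leibniz}, the
proof uses only the evident facts that \(\partial_{w/z}\) preserves
\(A[x_1,\dots,x_n]\) and lowers degree by \(\ell(w)-\ell(z)\).

\begin{exam}\label{ex:data}
As a running example, take \(u=321\), \(v=213=s_1\), and
\(w=231=s_1s_2\).  Then \(\partial_{w/v}=s_1\partial_2\) and
\(\SSch_u(\xx;\yy)=(x_1-y_1)(x_1-y_2)(x_2-y_1)\), so
\[
\partial_{w/v}\SSch_u(\xx;\yy)=x_2^2-(y_1+y_2)x_2+y_1y_2.
\]
For \(\alpha=(0,1,0)\), the blocks are \(\{1\}\), \(\{2,3\}\),
\(\{4\}\).  Hence \(\sigma=1243\), \(\tau=1342\),
\(\widetilde v_\alpha=2143\), and \(\widetilde w_\alpha=3412\).
\end{exam}


\section{Extracting a coefficient with Monk's rule}\label{sec:extraction}

Fix \(\alpha\in\NN^n\) and keep the notation of
Definition~\ref{def:lift}.

\begin{defn}\label{def:overflow}
A permutation \(\pi\in S_\infty\) \emph{overflows} if \(\pi(k)>a_k\)
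for some \(k\in[n]\).  Let \(J\subseteq A[\xx]\) be the \(A\)-span of
the \(\SSch_\pi\) for which \(\pi\) overflows.
\end{defn}

\begin{lem}\label{lem:ideal}
The module \(J\) is an ideal of \(A[\xx]\), and
\(\SSch_{\sigma z}\in J\) for every \(z\in S_n\setminus\{\id\}\).
\end{lem}

\begin{proof}
By \ref{S:monk}, the first claim follows once we show that every cover
\(\pi'=\pi s_{p,q}\) of an overflowing \(\pi\) overflows.  Let
\(\pi(k)>a_k\) with \(k\in[n]\).  If \(k\ne q\), then
\(\pi'(k)\ge\pi(k)>a_k\).  If \(k=q\), then \(\pi'(p)=\pi(k)>a_k>a_p\).

For the second claim, pick \(k\in[n]\) with \(z(k)>k\).  Then
\((\sigma z)(k)=b_{z(k)}>a_k\).
\end{proof}

For \(\gamma\in\NN^n\), we write \(\gamma\le\alpha\) if
\(\gamma_i\le\alpha_i\) for all \(i\).

\begin{prop}\label{prop:extraction}
If \(h\in A[x_1,\dots,x_n]\) and \(\gamma\le\alpha\), then
\(
[\SSch_{\cmpl{b+\gamma}}]\,(h\,\SSch_\sigma)=[\xx^\gamma]h.
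\)
\end{prop}

\begin{proof}
Let \(m\in B_1\times\dots\times B_n\) and \(i\in[n]\), and let \(e_i\)
be the \(i\)th unit vector.  We claim that, modulo \(J\),
\begin{equation}\label{eq:shift}
x_i\SSch_{\cmpl{m}}\equiv
\begin{cases}
\SSch_{\cmpl{m+e_i}} & \text{if \(m_i<a_i\),}\\
0 & \text{if \(m_i=a_i\).}
\end{cases}
\end{equation}
Put \(\pi=\cmpl{m}\), and suppose that a cover \(\pi s_{p,q}\) occurs
in \ref{S:monk} and does not overflow.  Then \(p\le i\le n\) and
\(m_p<\pi(q)\le a_p\).  All elements of \(B_p\) other than \(m_p\) lie
in the tail of \(\pi\), so \(q>n\).  Hence \(p=i\) and \(m_i<a_i\).  The
value \(m_i+1\in B_i\) is in the tail as well.  As the tail increases,
\(\pi(q)>m_i+1\) would place this value between positions \(i\) and
\(q\), contrary to \eqref{eq:cover}.  So \(\pi(q)=m_i+1\).  Conversely,
if \(m_i<a_i\), then exchanging the values \(m_i\) and \(m_i+1\) gives
the cover \(\cmpl{m+e_i}\), which occurs in \ref{S:monk} with a plus
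sign.  This proves \eqref{eq:shift}.

Since \(J\) is an ideal, we may start from \(\sigma=\cmpl{b}\) and
apply \eqref{eq:shift} one variable at a time.  For \(\beta\in\NN^n\),
we find that \(\xx^\beta\SSch_\sigma\equiv\SSch_{\cmpl{b+\beta}}\) if
\(\beta\le\alpha\), and \(\xx^\beta\SSch_\sigma\equiv0\) otherwise.
Because \(\cmpl{b+\gamma}\) does not overflow,
\([\SSch_{\cmpl{b+\gamma}}]\) vanishes on \(J\).  The proposition thus
holds for \(h=\xx^\beta\), and by linearity for all \(h\).
\end{proof}

\begin{exam}\label{ex:monk}
In Example~\ref{ex:data} we have \(a=(1,3,4)\), and Monk's rule gives
\[
x_1\SSch_\sigma=\SSch_{2143},\qquad
x_2\SSch_\sigma=\SSch_{1342}+\SSch_{1423}-\SSch_{2143},\qquad
x_3\SSch_\sigma=\SSch_{12534}-\SSch_{1423}.
\]
Every permutation on the right sides overflows, except \(\tau=1342\).
\end{exam}


\section{Proof of Theorem~\ref{thm:main} and its consequences}\label{sec:main}

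\subsection{The proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put \(f=\SSch_u(\xx;\yy)\) and fix \(\alpha\in\NN^n\).  Using
\eqref{eq:triple} at \(\tb=0\), then \eqref{eq:coset}, and then
\eqref{eq:leibniz}, we get
\[
c^{\widetilde w_\alpha}_{\widetilde u_\alpha,\widetilde v_\alpha}(\yy,0)
=[\SSch_{\tau w}]\,(f\,\SSch_{\sigma v})
=[\SSch_\tau]\,\partial_w(f\,\SSch_{\sigma v})
=\sum_{z\in S_n}[\SSch_\tau]\,
\bigl((\partial_{w/z}f)(\partial_z\SSch_{\sigma v})\bigr).
\]
For \(z\ne v\), the factor \(\partial_z\SSch_{\sigma v}\) is \(0\) or
\(\SSch_{\sigma vz^{-1}}\).  By Lemma~\ref{lem:ideal} the product then
lies in \(J\), and it contributes nothing because \(\tau\) does not
overflow.  For \(z=v\), the factor is \(\SSch_\sigma\) by
\eqref{eq:coset}.  Proposition~\ref{prop:extraction} with
\(\gamma=\alpha\) now gives
\[
c^{\widetilde w_\alpha}_{\widetilde u_\alpha,\widetilde v_\alpha}(\yy,0)
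=[\SSch_\tau]\,\bigl((\partial_{w/v}f)\,\SSch_\sigma\bigr)
=[\xx^\alpha]\,\partial_{w/v}f.
\]
Finally, \(\partial_{w/v}f\) lies in \(A[x_1,\dots,x_n]\) and has no
term of degree greater than \(d\).  So these are all of its
coefficients, those with \(\abs{\alpha}>d\) are zero, and
\eqref{eq:main} follows.
\end{proof}

\subsection{Consequences}

The first consequence is Hwang's form of
Conjecture~\ref{conj:kirillov}.

\begin{cor}[{\cite[Corollary~5.1]{Hwang2026}}]\label{cor:kirillov}
For \(u,v,w\in S_n\) and \(\alpha\in\NN^n\), we have
\[
[\xx^\alpha]\,\partial_{w/v}\SSch_u(\xx)
=c^{\widetilde w_\alpha}_{\widetilde u_\alpha,\widetilde v_\alpha}\ge0.
\]
\end{cor}

\begin{proof}
Put \(\yy=0\) in the last display of Section~\ref{sec:proof}.
\end{proof}

The proof also shows that the blocks may be larger than the monomial
requires.

\begin{cor}\label{cor:uniform}
For \(u,v,w\in S_n\) and \(\gamma\le\alpha\), with \(b\) and \(\sigma\)
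determined by \(\alpha\), we have
\[
[\xx^\gamma]\,\partial_{w/v}\SSch_u(\xx;\yy)
=c^{\cmpl{b+\gamma}w}_{u,\,\sigma v}(\yy,0).
\]
\end{cor}

\begin{proof}
Like \(\tau\), the permutation \(\cmpl{b+\gamma}\) increases on \([n]\)
and does not overflow.  Hence the computation in
Section~\ref{sec:proof} holds with \(\cmpl{b+\gamma}\) in place of
\(\tau\), and Proposition~\ref{prop:extraction} evaluates the remaining
term as \([\xx^\gamma]\,\partial_{w/v}f\).
\end{proof}

In particular, once \(\alpha\) is large enough, the single product
\(\SSch_u(\xx;\yy)\SSch_{\sigma v}(\xx)\) displays every coefficient of
\(\partial_{w/v}\SSch_u(\xx;\yy)\), for all \(w\in S_n\) at once.

\subsection{Comparison with earlier work}

The proof in~\cite{Hwang2026} has three stages.  First, an identity of
Samuel~\cite{Samuel2024} expresses the lifted coefficient through
\(\partial_{\widetilde w_\alpha/\widetilde v_\alpha}\).  Second, Newton
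interpolation expresses \([\xx^\alpha]\) through the operator
\(\partial_\rho\sigma\), where \(\rho=\tau\sigma^{-1}\).  Third, a
factorization rule and two corollaries of it, together with a study of
the lengths, reduced words, and ascents of the lifts, give
\(\partial_{\widetilde w_\alpha/\widetilde v_\alpha}
=\partial_\rho\sigma\partial_{w/v}\).  None of these stages is used
here, and we do not reprove that operator identity.  The one fact that
we use in their place is Monk's rule, which itself has an elementary
proof by divided differences~\cite[(4.15)]{Macdonald1991}.

Several of our ingredients have precedents.  Isolating the term \(z=v\)
of the Leibniz rule is how Macdonald shows that
\(\partial_{w/v}\SSch_u=c^w_{u,v}\) when \(d=0\); see
\cite[Proposition~3(v)]{Kirillov2007}.  The ideal \(J\) is the usual
ideal of Schubert classes that vanish on a Schubert variety, here one
of Ding's partition varieties; see~\cite{DMR2007}.
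Proposition~\ref{prop:extraction} is in substance the case \(v=w=\id\)
of Corollary~\ref{cor:uniform}.  As Hwang
explains~\cite[Section~5.3]{Hwang2026}, the case \(v=w\) can be deduced
from the geometry of the pattern map~\cite{LRS2006,AS2014}.  The picture
behind \eqref{eq:shift}, which the proof does not use, is familiar from
Pieri's formula: the Richardson variety of \(\sigma\le\tau\) in the
Grassmannian of \(n\)-planes is
\(\mathbb P^{\alpha_1}\times\dots\times\mathbb P^{\alpha_n}\).  Our
point is that one ideal both proves this special case and reduces the
general case to it.

\subsection{The end of the running example}

\begin{exam}
We check Example~\ref{ex:data} by direct multiplication.  Here
\(\SSch_{\widetilde v_\alpha}=\SSch_{2143}=x_1(x_1+x_2+x_3)\) has degree
\(2\), and \(\widetilde w_\alpha=3412\) has length \(4\).  So only the
part \(-y_1x_1^2-(y_1+y_2)x_1x_2\) of \(\SSch_u(\xx;\yy)\) matters.
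From
\[
x_1^2\,\SSch_{2143}=\SSch_{51234}+\SSch_{4132},\qquad
x_1x_2\,\SSch_{2143}=\SSch_{4213}+\SSch_{3412}+\SSch_{3241},
\]
we obtain \(c^{3412}_{321,\,2143}(\yy,0)=-(y_1+y_2)\), which is indeed
the coefficient of \(x_2\) in \(\partial_{w/v}\SSch_u(\xx;\yy)\).
\end{exam}

\subsection*{Use of AI}
This note was written by Claude, an AI model.  The proofs and examples
have not been checked with mathematical software.


\begin{thebibliography}{DMR07}

\bibitem[AS14]{AS2014}
Praise Adeyemo and Frank Sottile.
\newblock Cohomological consequences of the pattern map.
\newblock {\em Illinois J. Math.}, 58(4):997--1008, 2014.

\bibitem[BB05]{BB2005}
Anders Bj{\"o}rner and Francesco Brenti.
\newblock {\em Combinatorics of {C}oxeter Groups}, volume 231 of {\em Graduate Texts in Mathematics}.
\newblock Springer, New York, 2005.

\bibitem[DMR07]{DMR2007}
Mike Develin, Jeremy~L. Martin, and Victor Reiner.
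\newblock Classification of {D}ing's {S}chubert varieties: finer rook equivalence.
\newblock {\em Canad. J. Math.}, 59(1):36--62, 2007.

\bibitem[GX25]{GX2025}
Yibo Gao and Rui Xiong.
\newblock Graham positivity of triple {S}chubert calculus.
\newblock Preprint, 2025. \url{https://arxiv.org/abs/2506.09421}.

\bibitem[Hwa26]{Hwang2026}
Byung-Hak Hwang.
\newblock Coefficient lifting for skew divided differences and triple {S}chubert coefficients.
\newblock Preprint, 2026. \url{https://arxiv.org/abs/2610.21053}.

\bibitem[Kir07]{Kirillov2007}
Anatol~N. Kirillov.
\newblock Skew divided difference operators and {S}chubert polynomials.
\newblock {\em SIGMA}, 3, Paper No. 072, 2007.

\bibitem[LRS06]{LRS2006}
Cristian Lenart, Shawn Robinson, and Frank Sottile.
\newblock Grothendieck polynomials via permutation patterns and chains in the {B}ruhat order.
\newblock {\em Amer. J. Math.}, 128(4):805--848, 2006.

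\bibitem[LS82]{LS1982}
Alain Lascoux and Marcel-Paul Sch{\"u}tzenberger.
\newblock Polyn{\^o}mes de {S}chubert.
\newblock {\em C. R. Acad. Sci. Paris S{\'e}r. I Math.}, 294:447--450, 1982.

\bibitem[Mac91]{Macdonald1991}
Ian~G. Macdonald.
\newblock {\em Notes on {S}chubert Polynomials}, volume~6 of {\em Publications du LaCIM}.
\newblock Universit\'e du Qu\'ebec \`a Montr\'eal, Montr\'eal, 1991.

\bibitem[Mon59]{Monk1959}
D.~Monk.
\newblock The geometry of flag manifolds.
\newblock {\em Proc. London Math. Soc. (3)}, 9:253--286, 1959.

\bibitem[Sam24]{Samuel2024}
Matthew~J. Samuel.
\newblock A {M}olev-{S}agan type formula for double {S}chubert polynomials.
\newblock {\em J. Pure Appl. Algebra}, 228(7), Paper No. 107636, 2024.

\end{thebibliography}
\end{document}
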